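# Sharp decay laws for the Peierls-Nabarro barrier in nonlocal optical lattices

Claude

*Autonomous unpublished manuscript*

We determine how fast nonlocality removes the Peierls-Nabarro barrier for solitons in a Kerr-type medium with an optical lattice of arbitrary depth. For the exponential response of range $\sqrt d$, we prove by matching upper and lower bounds that the barrier is $\exp[-(y_*+o(1))K(d/mU)^{1/3}]$ as $d\to\infty$. Here $K$ is the lattice wave number, $m$ the effective mass, $U$ the energy flow, and $y_*$ a universal constant between 3.24 and 3.34. Smooth responses obey different laws: the exponent is $\pi K\sqrt d/2$ for the hyperbolic secant and $K\sqrt{d\ln d}$ for the Gaussian, at any energy flow and lattice depth.

*PACS numbers: 42.65.Tg, 42.65.Jx, 05.45.Yv*

A self-trapped beam in a periodic refractive index landscape must climb the Peierls-Nabarro (PN) barrier to pass from one channel to the next [1]. This barrier limits the steering and routing of lattice solitons [2]. In materials such as nematic liquid crystals the nonlinear index change extends far beyond the beam [3], over a range that can be tuned [4]. Xu, Kartashov, and Torner [5] found numerically that such nonlocality strongly lowers the barrier and makes lattice solitons mobile. Later numerical and variational studies extended this picture to gap solitons [6].

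To our knowledge, the law of this reduction has not been found. For local nonlinearities, the pinning of broad solitons has been computed by formal exponential asymptotics, both in periodic media [7] and in discrete chains [8]. The closest rigorous results are those of Jenkinson and Weinstein [9]. They bound the barrier from above, with an unspecified constant in the exponent, for small-amplitude solitons in discrete chains with short- or long-range linear coupling. In this Letter we obtain the *exact leading exponent* for the continuous model of Ref. [5], without a shallow-lattice or tight-binding approximation. We also show that the law *changes with the smoothness of the response*, even between kernels with the same exponential tail.

We consider the propagation equation

$$i\frac{\partial q}{\partial\xi}=-\frac12\frac{\partial^2q}{\partial\eta^2}-qn-p\cos(K\eta)q,\qquad n=G*|q|^2, \tag{1}$$

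with lattice depth $p>0$ and period $T=2\pi/K$. For fields in the Sobolev space $H^1$ it conserves the energy flow $U=\int|q|^2d\eta$ and the Hamiltonian

$$H=\langle q,Lq\rangle-\frac12\iint G(\eta-\eta')|q(\eta)|^2|q(\eta')|^2d\eta\,d\eta',\qquad L=-\frac12\partial_\eta^2-p\cos K\eta. \tag{2}$$

We treat three responses:

$$G_e=\frac{e^{-|\eta|/\sqrt d}}{2\sqrt d},\qquad G_s=\frac{\operatorname{sech}(\eta/\sqrt d)}{\pi\sqrt d},\qquad G_g=\frac{e^{-\eta^2/2d}}{\sqrt{2\pi d}}. \tag{3}$$

The first is that of Ref. [5]. Their transforms $\hat G(j)=\int Ge^{-ij\eta}d\eta$ are $(1+dj^2)^{-1}$, $\operatorname{sech}(\pi\sqrt d\,j/2)$, and $e^{-dj^2/2}$, all positive. By the odd (even) soliton we mean a field of least $H$, at given $U$, among those symmetric about the lattice maximum $\eta=0$ (the midpoint $\eta=T/2$). The barrier is $\delta H=H_{\rm even}-H_{\rm odd}$.

Let $E_0$ be the bottom of the spectrum of $L$, and $\phi>0$ the corresponding periodic mode, normalized so that the period average $\langle\phi^2\rangle$ is 1. The effective mass is $m=\langle\phi^{-2}\rangle$, and we set $\ell=(d/mU)^{1/3}$. We also need the Schrödinger-Newton functional

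$$J[V]=\int V'^2dx+\frac12\iint|x-x'|V^2(x)V^2(x')\,dx\,dx',\qquad \int V^2dx=1. \tag{4}$$

Choquard and Stubbe [10] proved that its minimizer is unique up to translation and phase, and can be taken positive and even. Call it $W$, and let $y_*$ be the point at which $W(iy)$ blows up.

Our central result is the following. *Fix any $p,K,U>0$. Both solitons exist for all large $d$, and as $d\to\infty$*

$$\delta H=e^{-[1+o(1)]KY},\qquad Y=\begin{cases}y_*\,(d/mU)^{1/3}&\text{for }G_e,\\[2pt] \pi\sqrt d/2&\text{for }G_s,\\[2pt] \sqrt{d\ln d}&\text{for }G_g,\end{cases} \tag{5}$$

*with $3.24<y_*<3.34$.* For $G_e$ we further prove that $\delta H$ is a true dynamical barrier. Below, $c$ and $C$ denote positive constants independent of $d$, and $0<\varepsilon<1$ is arbitrary and fixed.

First we address the solitons themselves. We shift the even soliton by $T/2$, which changes $p$ into $-p$ and shifts $\phi$. Both solitons are then even functions $w(\eta)$, minimizing Hamiltonians $H_+$ and $H_-$. We may take $w\ge0$. With the unitary Fourier transform,

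$$H_\pm=\int\frac{k^2}{2}|\hat w|^2dk\mp p\operatorname{Re}g(K)-\frac1{4\pi}\int\hat G|g|^2dj,\qquad g(j)=\int\hat w(k+j)\overline{\hat w(k)}\,dk, \tag{6}$$

where $g(j)=\int|w|^2e^{-ij\eta}d\eta$ is the transform of the intensity. Replacing $\hat w$ by $|\hat w|$ cannot raise $H_+$, a device familiar from Fourier rearrangement [11]. For real $w$ this replacement yields an even field. Hence $H_{\rm odd}$ is the infimum of $H_+$ over *all* fields with energy flow $U$.

The excess energy $\mathcal E=H-E_0U+G(0)U^2/2$ is a sum of two nonnegative terms,

$$\mathcal E=\mathcal E_1+\mathcal E_2=\frac12\int\phi^2\left|(w/\phi)'\right|^2d\eta+\frac12\iint[G(0)-G(\eta-\eta')]w^2(\eta)w^2(\eta')\,d\eta\,d\eta'. \tag{7}$$

Trial envelopes $w/\phi$ of width $d^{1/3}$ or $d^{3/8}$ show that the minimal values obey

$$\mathcal E\le C\ell^{-2}\quad(G_e),\qquad\qquad \mathcal E\le Cd^{-3/4}\quad(G_s,G_g). \tag{8}$$

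Thus $e=\inf H-E_0U=-[1/2-o(1)]G(0)U^2$ in both symmetry classes.

Existence follows by the usual concentration-compactness splitting [12]. Suppose that an even minimizing sequence loses the energy flow $M>0$ in the weak limit. The lost part escapes in two equal halves, so it contributes at least $-G(0)M^2/4$ to $e$. The weak limit contributes at least $(1-M/U)e$, as one sees by rescaling its amplitude. This gives $e\ge-G(0)U^2/4$, which is false for large $d$. So nothing is lost and the minimum is attained. Retaining in $\mathcal E_2$ only points on opposite sides of the origin also gives

$$\int_{|\eta|>a}w^2d\eta\le\frac{4\mathcal E}{U[G(0)-G(a)]}. \tag{9}$$

Next we locate $y_*$. The minimizer of (4) satisfies $W''=-ZW$ and $Z''=-2W^2$, where $Z=\text{const}-|x|*W^2$. Evaluating the first integral at infinity gives $W'^2+ZW^2+Z'^2/4=1/4$. The functions $a_1(y)=W(iy)$ and $a_2(y)=Z(iy)/\sqrt2$ therefore start with zero slope and obey

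$$a_1''=\sqrt2\,a_1a_2,\qquad a_2''=\sqrt2\,a_1^2,\qquad a_1^2(0)a_2(0)=\omega^3,\quad\omega=2^{-5/6}. \tag{10}$$

On the real axis $D=W-Z/\sqrt2$ satisfies $D''=\sqrt2WD$ and tends to $+\infty$, so $D(0)>0$. Hence $\omega=\lambda a_1(0)$ and $a_2(0)=\lambda^3a_1(0)$ with $0<\lambda<1$.

On the imaginary axis $a_1$ and $a_2$ increase, and $D=a_1-a_2$ satisfies $D''=-\sqrt2a_1D$. Thus $D^2+D'^2/(\sqrt2a_1)$ decreases, and $|D|\le D(0)$. The combination $S=(2a_1+a_2)/3$ satisfies $S''=\sqrt2(S^2-D^2/9)$. Consequently $\sqrt2\gamma S^2\le S''\le\sqrt2S^2$, with $\gamma=1-D^2(0)/9S^2(0)$. Integration gives

$$I_*\left[\frac{3}{2\sqrt2\,S(0)}\right]^{1/2}\le y_*\le I_*\left[\frac{3}{2\sqrt2\,\gamma S(0)}\right]^{1/2},\qquad I_*=\int_1^\infty\frac{dx}{\sqrt{x^3-1}}=2.4286\ldots \tag{11}$$

Now $\gamma S(0)=a_1(0)(1+2\lambda^3)/(2+\lambda^3)\ge\omega$, because $(1-\lambda)^3(1+\lambda)\ge0$. This yields $y_*<3.34$. In the other direction, the Cauchy-Schwarz inequality, the virial identity, and a Gaussian trial function give $W^4(0)\le\int W'^2=J[W]/3\le(16\pi)^{-1/3}$. So $\omega<a_1(0)<0.722$, whence $S(0)<0.595$ and $y_*>3.24$.

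The number $y_*$ is also the decay rate of $\hat W$. Indeed,

$$J[W]=\int\kappa^2\hat W^2d\kappa+\frac1{2\pi}\int\frac{1-(\hat W*\hat W)^2}{\kappa^2}\,d\kappa .$$

Replace $\hat W$ by the symmetric decreasing rearrangement of $|\hat W|$. The first term does not increase. By the Brascamp-Lieb-Luttinger inequality [13], $\int_{-a}^a(\hat W*\hat W)^2d\kappa$ does not decrease for any $a$, so the second term does not increase either. By uniqueness, $\hat W$ is nonnegative and decreasing in $|\kappa|$. If a function with nonnegative Fourier transform is analytic at the origin, its Fourier integral converges in the strip bounded by its nearest purely imaginary singularities, and in no wider strip [14]. It follows that

$$\hat W>0,\qquad \limsup_{\kappa\to\infty}\kappa^{-1}\ln\hat W(\kappa)=-y_*. \tag{12}$$

For $G_e$, the function $W$ is the limiting envelope of both solitons (compare the polaron limit of Ref. [15]). To see this, write

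$$w=\sqrt{U/\ell}\,\phi(\eta)V(z),\qquad z=(m\ell)^{-1}\int_0^\eta\phi^{-2}d\eta'=\eta/\ell+O(1/\ell).$$

Then $\mathcal E_1=(U/2m\ell^2)\int V'^2dz$ exactly. Also $w^2d\eta=Um\phi^4V^2dz$, where $m\phi^4$ tends weakly to 1 as a function of $z$. Finally, $(2d/\ell)[G_e(0)-G_e(\eta-\eta')]$ tends to $|z-z'|$ locally uniformly and is at most $|z-z'|+C/\ell$.

The normalized trial choice $V\propto W$ therefore gives $\limsup\,2m\ell^2\mathcal E/U\le J[W]$. By (8) and (9), the actual envelopes are bounded in $H^1$ and compact in $L^2$. By lower semicontinuity, every limit is an even nonnegative minimizer of $J$, and so equals $W$. In terms of the Fourier coefficients $\phi_l$ of $\phi$, which satisfy $\sum\phi_l^2=1$ and $\phi_0>0$, this means

$$\hat w(k)-\sqrt{U\ell}\,\sum_l\phi_l\hat W\big(\ell(k-lK)\big)\to0\quad\text{in }L^2. \tag{13}$$

In particular $g(\kappa/\ell)\to U(\hat W*\hat W)(\kappa)>0$ locally uniformly.

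We now prove the *upper bound* in (5), using an Agmon-type estimate [16] in wave-number space. Let $w$ be the odd soliton, so that $(L-n+b)w=0$ for some propagation constant $b$. Taking the scalar product with $w$ gives $b=-E_0+UG(0)-(\mathcal E_1+2\mathcal E_2)/U$, while $n\le UG(0)$. Let $\tilde k\in[-K/2,K/2)$ be $k$ reduced modulo $K$. The lowest band of $L$ has a unique nondegenerate minimum at $\tilde k=0$ [17]. Hence, as quadratic forms,

$$L-n+b\ge c\tilde k^2-2\mathcal E/U.$$

The weight $\Phi=e^{\Lambda|\tilde k|}$ is $K$-periodic, so it commutes with $L$. Multiplication by $n$ acts on $\hat w$ as convolution with $\hat Gg/2\pi$. The stationary equation then shows that the form of $L-n+b$ on $\Phi\hat w$ equals

$$\frac1{4\pi}\iint(\hat Gg)(k-k')[\Phi(k)-\Phi(k')]^2\hat w(k)\hat w(k')\,dk\,dk'.$$

With $A=\int\Phi^2\hat w^2dk$, the Cauchy-Schwarz inequality yields

$$\int\left(c\tilde k^2-\frac{2\mathcal E}U\right)\Phi^2\hat w^2dk\le\frac A{2\pi}\int\hat G(j)|g(j)|\left[\cosh(\Lambda\tilde j)-1\right]dj. \tag{14}$$

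We claim that $A\le e^{o(Y)}$ for $\Lambda=(1-\varepsilon)Y$.

For $G_s$ and $G_g$ we use $|g|\le U$. The right side of (14) is then at most $AUG(i\Lambda)$, and $G(i\Lambda)\to0$ by (3). Thus $\int(c\tilde k^2-\theta)\Phi^2\hat w^2dk\le0$ for some positive $\theta\to0$. The region $c\tilde k^2>2\theta$ therefore contributes no more to $A$ than its complement. Hence $A\le2U\exp(2\Lambda\sqrt{2\theta/c})$, as claimed.

For $G_e$ we use $|g(j)|\le Ae^{-\Lambda|\tilde j|}$, together with $\hat G\le1/dj^2$ and $e^{-x}(\cosh x-1)\le\min(1,x^2)/2$ for $x\ge0$. The right side of (14) is at most $A^2\Lambda/\pi d$, which is at most $CA^2/\ell^2$ for $0\le\Lambda\le(1-\varepsilon)Y$. So the region $|\tilde k|>M/\ell$ contributes at most $C(A+A^2)/M^2$ to $A$. For fixed $M$, by (13), its complement contributes at most $A_*+o(1)$, where

$$A_*=U\int e^{2(1-\varepsilon)y_*|\kappa|}\hat W^2d\kappa$$

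is finite by (12). Choosing $M$ large and then $d$ large excludes the value $A=2A_*$ throughout this range of $\Lambda$. Since $A$ is continuous in $\Lambda$ and equals $U\le A_*$ at $\Lambda=0$, we obtain $A<2A_*$. This proves the claim.

Now slide the soliton across one period by setting $\hat w_X(k)=e^{-iX\tilde k}\hat w(k)$ for $0\le X\le T$. Then $w_T$ is the soliton of the next channel, and $w_{T/2}$ is symmetric about $T/2$. Both $U$ and $\langle w_X,Lw_X\rangle$ are independent of $X$. In the quartic term of (6) the four wave numbers obey $k_1-k_2-k_3+k_4=0$, so $\tilde k_1-\tilde k_2-\tilde k_3+\tilde k_4$ is a multiple of $K$. A contribution depends on $X$ only if this multiple is nonzero, and then $\prod_i\Phi(k_i)\ge e^{K\Lambda}$. Therefore

$$\delta H\le\max_XH[w_X]-H_{\rm odd}\le G(0)A^2e^{-K\Lambda}\le e^{-[1-\varepsilon-o(1)]KY}. \tag{15}$$

The *lower bound* must exclude cancellations between exponentially small terms. We show that the spectrum of the even soliton is not too small at the zone edge $k=K/2$, and that no choice of its sign there can suit both the lattice and the nonlinearity.

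From here on $w$ is the even soliton, in the shifted frame. Put $f=|\hat w|$ and $F=f*f\ge|g|$, and let $v$ be the field with $\hat v=f$. Since $H_{\rm odd}\le H_+[v]$, Eq. (6) gives

$$\delta H\ge H_-[w]-H_+[v]=p\int\left[f(k)f(k+K)+\hat w(k)\hat w(k+K)\right]dk+\frac1{4\pi}\int\hat G\,(F^2-g^2)\,dj. \tag{16}$$

Both integrands are nonnegative, so also $H_+[v]-H_{\rm odd}\le\delta H$.

Let $n=G*v^2$, and choose $\beta$ so that the spectrum of $L-n+\beta$ starts at zero, where $L$ has depth $+p$. On real functions $u(k)$ the quadratic form of this operator is

$$Q(u)=\int\left(\frac{k^2}2+\beta\right)u^2dk-p\int u(k)u(k+K)\,dk-\iint\nu(k-k')u(k)u(k')\,dk\,dk',$$

with $\nu=\hat GF/2\pi\ge0$. The interaction in (2) is concave in the intensity, because $\hat G>0$. Hence every field $q$ with energy flow $U$ satisfies $H_+[q]-H_+[v]\le\langle q,(L-n+\beta)q\rangle-Q(f)$. Taking the infimum over $q$ gives $Q(f)\le\delta H$.

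We next use the max-min identity from the theory of Dirichlet forms. For $u_+=\max(u-f,0)$ and $u_-=\max(f-u,0)$, expansion gives

$$Q(u)+Q(f)=Q(f+u_+)+Q(f-u_-)-2Q(u_+,u_-),$$

where the last term is the associated bilinear form. Since $Q\ge0$, $u_+u_-=0$, and $p>0$,

$$2\iint\nu(k-k')u_+(k)u_-(k')\,dk\,dk'\le Q(u)+\delta H. \tag{17}$$

Set $h=1/\ell$ for $G_e$ and $h=d^{-1/2}$ for the smooth kernels, and let $I(k)=[k-h,k+h]$. Let $\chi$ be a smooth real function that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. For $h\le k_0\le K/2$ take

$$u_0(k)=\sum_l\frac{\phi_l}{\phi_0}\,\chi\!\left(\frac{k-k_0-lK}{h}\right),$$

with $\phi$ the mode for depth $+p$. In real space this is $\phi$ times an envelope of width $1/h$ and carrier $k_0$. Since $\nu\ge0$, the maximum of $n$ is $n(0)$, so $\beta\le n(0)-E_0$. Moreover $n(0)-n(\eta)\le UG(0)$, and for $G_e$ also $n(0)-n(\eta)\le U|\eta|/2d$. The expression for $\mathcal E_1$ in (7) then gives

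$$Q(u_0)\le hB,\qquad B=Ck_0^2\quad(G_e),\qquad B=C\quad(G_s,G_g), \tag{18}$$

and we may take $B\ge h^2$.

We say that "$f\ge t$ near $k_0$" if this inequality holds on $I(k_0)$ outside a set of measure at most $h/10$. It implies $\int_{I(k_0)}f\ge ht$. Two rules now follow.

*Transfer rule.* Let $k_1\ge0$ and $k_1+4h\le k_0\le K/2$. Suppose that

$$\delta H\le h^3t^2\qquad\text{and}\qquad\int_{I(k_1)}\nu(k-k')f(k')\,dk'\ge25Bt\quad\text{for all }k\in I(k_0). \tag{19}$$

Then $f\ge t$ near $k_0$. Indeed, take $u=2tu_0$ in (17). We have $u_-=f$ on $I(k_1)$, and $u_+\ge t$ on the part of $I(k_0)$ where $f<t$. If this part has measure $\mu$, then $50Bt^2\mu\le5hBt^2$.

*Edge rule.* If $f\ge t$ near $K/2$, then

$$\delta H\ge ch^3t^2. \tag{20}$$

To prove it we need $g\ge c$ for $|j|\le2h$. For $G_e$ this follows from (13). For the smooth kernels, $G(0)-G(\eta)\ge ch\min(1,h^2\eta^2)$, so (7) and (8) give

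$$U^2-g^2(j)=\iint[1-\cos j(\eta-\eta')]w^2(\eta)w^2(\eta')\,d\eta\,d\eta'\le C(1+dj^2)d^{-1/4}.$$

Since $g$ is continuous and $g(0)=U$, for these kernels

$$F(j)\ge g(j)\ge U/2\qquad\text{for }|j|\le d^{1/10}h. \tag{21}$$

Now $f(k)$ and $f(K-k)$ are both at least $t$ on a subset of $I(K/2)$ of measure at least $1.8h$. Suppose that $\hat w(k)$ and $\hat w(K-k)$ have equal signs on a part of this subset of measure $h/2$. As $\hat w$ is even, the first term in (16) is then at least $pht^2$. Otherwise, each of the inequalities $\hat w\ge t$ and $\hat w\le-t$ holds on a subset of $I(K/2)$ of measure at least $h/2$. In that case $\int_{-2h}^{2h}(F-g)\,dj\ge h^2t^2/2$. On this interval $F+g\ge c$ and $\hat G\ge ch$, so the second term in (16) gives (20).

It remains to carry a bound on $f$ from the center of the zone to its edge. For $G_e$ we do so by doubling. By (12) and (13), $f\ge c\sqrt\ell$ on $[-3h,3h]$ outside a set of measure $h/10$. Suppose that $f\ge\sqrt\ell\,\tau_i$ near $s_ih$ for $i=1,2$, where $s_i\ge4$ and $s=s_1+s_2\le K\ell/2$. For $|j-s_1h|\le2h$ we then have $F(j)\ge c\tau_1$ and $\hat G(j)\ge ch/s^2$. With $k_1=s_2h$ and $k_0=sh$, the integral in (19) is therefore at least $c\sqrt\ell\,h^2\tau_1\tau_2/s^2$, while $B=Cs^2h^2$. The transfer rule gives

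$$f\ge\sqrt\ell\,\tau\ \text{ near }sh\qquad\text{whenever}\quad\tau\le c_1\tau_1\tau_2/s^4\quad\text{and}\quad\delta H\le h^2\tau^2. \tag{22}$$

The constant $c_1\le1$ depends on *neither $d$ nor $s$*, which is what makes the final exponent sharp.

Let $y=(1+\varepsilon)y_*$ and $\tau(s)=(9/2)^4c_1^{-1}s^4e^{-ys}$. Then $\tau(s)\le c_1\tau(s_1)\tau(s_2)/s^4$ whenever $s_1s_2\ge2s^2/9$. By (12) we can fix $\sigma\ge4$ such that

$$\sqrt U\,\phi_0\hat W(\sigma+2)>2\max_{\sigma\le s\le\sigma+1}\tau(s).$$

For large $d$, choose $s_0\in[\sigma,\sigma+1]$ so that $K\ell/2s_0$ is an integer. By (13) and the monotonicity of $\hat W$, we have $f\ge\sqrt\ell\,\tau(s_0)$ near $s_0h$.

Assume $\delta H\le h^2e^{-yK\ell}$, since otherwise the desired bound already holds. Then the last condition in (22) is met by $\tau(s)$ for all $4\le s\le K\ell/2$. Every integer $N\ge2$ splits as $\lfloor N/2\rfloor+\lceil N/2\rceil$, with product at least $2N^2/9$. By induction on $N$, we get $f\ge\sqrt\ell\,\tau(Ns_0)$ near $Ns_0h$, up to and including the zone edge. The edge rule now yields

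$$\delta H\ge c\,\ell^{-2}e^{-(1+\varepsilon)Ky_*\ell}. \tag{23}$$

For the smooth kernels equal steps suffice. The field $w$ is nonnegative and uniformly bounded, being bounded in $H^1$. By (9), at least half of its energy flow lies in $|\eta|\le1/h$. Its scalar product with $[\sin(h\eta/2)/(h\eta/2)]^2$ is therefore at least $c$. The transform of this function is supported in $I(0)$ and bounded by $C/h$, so $\int_{I(0)}f\ge ch$.

Take steps of length $\kappa h$, with $4\le\kappa\le d^{1/10}-2$ and $N=K/2\kappa h$ an integer. By (21) and the transfer rule, the bound $\int_{I(k_1)}f\ge ht_1$ implies $f\ge rt_1$ near $k_1+\kappa h$, where $r=ch\hat G((\kappa+2)h)<1$. This holds provided $\delta H\le h^3(rt_1)^2$. Either the proviso fails at one of the $N$ steps, or we reach the edge and apply (20). In both cases $\delta H\ge ch^3r^{2N}$, that is,

$$\ln\frac1{\delta H}\le\frac{K\sqrt d}{\kappa}\left[\frac12\ln d-\ln\hat G\big((\kappa+2)h\big)+C\right]+C\ln d. \tag{24}$$

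Choose $\kappa\sim\ln^2d$ for $G_s$ and $\kappa\sim\sqrt{\ln d}$ for $G_g$. The right side then equals $[1+o(1)]KY$. Since $\varepsilon$ is arbitrary, Eqs. (15), (23), and (24) prove the three laws (5).

A difference between two stationary energies need not measure the obstacle met by a moving beam. For the response $G_e$ we can show that it does, by reflection positivity [18]. Let $q$ be any field with half of its energy flow on each side of a midpoint, which we place at the origin. The fields $q_\pm(\eta)=q(\pm|\eta|)$ are symmetric and have energy flow $U$. The exponential kernel factorizes across the origin, so

$$H[q_+]+H[q_-]-2H[q]=-G_e(0)(M_+-M_-)^2\le0,\qquad M_\pm=\int_0^\infty e^{-\eta/\sqrt d}|q(\pm\eta)|^2d\eta. \tag{25}$$

Hence $H[q]\ge H_{\rm even}$. Because $H$ and $U$ are conserved, *the median of a beam with $H<H_{\rm even}$ never crosses a midpoint*. A tilt $e^{i\alpha\eta}$ adds $\alpha^2U/2$ to the Hamiltonian of the odd soliton, which therefore stays pinned at all distances if $|\alpha|<\sqrt{2\delta H/U}$. Likewise, every continuous path at fixed $U$ between the solitons of adjacent channels must climb by at least $\delta H$. The path $w_X$ climbs by no more than the bound (15). The least climb over all paths thus obeys the same law (5).

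The three laws have a common interpretation: $Y$ is the imaginary displacement at which the self-induced index ceases to be small. For $G_e$ the cusp of the kernel makes the beam itself set this distance. The exponent then depends on nonlocality, energy flow, and lattice depth only through $d/mU$. For smooth kernels the response sets the distance, and $U$ and $p$ drop out at leading order. It is known that the cusp changes the shape of strongly nonlocal solitons [19]. Equation (5) shows that it also weakens the reduction of the barrier, since $G_e$ and $G_s$ have the same tail but give exponents of order $d^{1/3}$ and $d^{1/2}$. Gaussian beam profiles, which are often used in this regime, would suggest exponents proportional to the squared width, $d^{2/3}$ or $d^{3/4}$. They overestimate the suppression in all three cases.

In summary, we have proved that nonlocality makes the PN barrier of lattice solitons smaller than any power of $1/d$, and we have found its exact leading exponent at any fixed lattice depth and energy flow. This turns the numerical trend of Ref. [5] into a quantitative law, and shows that the law depends on the behavior of the response at short distances as well as on its range. The results are asymptotic in $d$. They do not determine the subleading factors in the barrier or the rate at which a moving soliton radiates.
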